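# The Exact Dynamical Phase Diagram and the Onset of Twinning in a One-Dimensional Shear Martensitic Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the growth of martensite in the one-dimensional strain-gradient model with inertia and viscosity. Van Zyl and Gooding located its dynamical twinning transition with a trial profile and a spinodal criterion. We determine exactly when the untwinned, two-kink front exists, and prove that it is unique. It ends at a *sonic* point, before the spinodal is reached, and the phase boundary depends on the nucleus. For a surface nucleus the critical mass density is finite precisely when the scaled temperature is below $4/25$. For small mass density we then follow the full equation of motion. We prove that beyond the phase boundary the strain ahead of the front runs away in finite time. In the deepest quenches the runaway is towards the opposite variant, and we obtain in closed form the thickness of the first domain at that moment.

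## 1. Introduction and Motivation:

A growing martensitic domain changes the shape of the crystal, so it must set the surrounding material in motion. Using Falk's free energy [1], Bales and Gooding [2] discovered that the resulting inertial stress can produce twins. Their simulations show two kinds of growth. In the *two-kink* front, a single variant advances behind an elastic precursor. In *dynamical twinning*, the front leaves alternating variants in its wake.

Van Zyl and Gooding [3] derived a phase diagram for these regimes in terms of the scaled mass density $\Lambda$ and the scaled temperature $\tau$ (their $\delta T$). They used a piecewise linear displacement, took the dissipation from the overdamped kink, and assumed that twinning starts when the precursor reaches the spinodal strain. Their boundary diverges at $\tau\simeq0.136$, and they describe the type of growth as independent of the initial state. They also identified the free surface as the dominant nucleation site.

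The mathematical literature mostly concerns a single phase boundary. Its selection by viscosity and capillarity is due to Slemrod and Truskinovsky [4]. Riemann problems with a prescribed kinetic law were solved in [5], and with wave fans and sonic boundaries in [6]. Travelling waves of van der Waals fluids are analyzed in [7], and nearly static boundaries are known to be stable [8]. Recent work treats the spinodal limit of a single front under external loading [9] and inertial avalanches [10]. We know of no exact twinning boundary for the model of [2,3], and no derivation of the onset of twinning from its equation of motion.

Our main findings are these.

**I** — A two-kink front exists if and only if $\Lambda\le\Lambda_c(\tau)$, and it is unique. At $\Lambda_c$ it moves at the local speed of sound.

**II** — There are two phase boundaries. For a surface or twinned nucleus, $\Lambda_c$ diverges at exactly $\tau=4/25$, and $\Lambda_c\sim2\tau^{3/2}/\sqrt3$ as $\tau\to0$. For an untwinned plate in the bulk, it diverges at $\tau\simeq0.141$, and $\Lambda_c\sim\pi^2\tau^2/16$.

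**III** — For growth from a surface at small $\Lambda$, the strain ahead of the front converges to the solution of an explicit limit problem. Beyond the boundary in II, that solution blows up. When $\tau\ll\Lambda^{2/3}$, it does so next to the front and towards the opposite variant, when the first domain has thickness $2\pi\,3^{-4/3}\Lambda^{-2/3}$.

Section 2 sets out the model, Section 3 proves I and II, and Section 4 treats III. Section 5 discusses what remains open. The estimates needed for III are in two appendices.

## 2. The Model and Its Equation of Motion:

We use the scaled units of [3]. The local free energy density and the elastic stress are

$$f(e)=\tfrac12\tau e^2-\tfrac14e^4+\tfrac16e^6,\qquad \sigma=f',\qquad 0<\tau<\tfrac3{16}.$$

The strain $e=u_x$, the velocity $w=u_t$ and the total stress $J$ obey

$$e_t=w_x,\qquad \Lambda w_t=J_x,\qquad J=\sigma(e)-e_{xx}+e_t. \tag{1}$$

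The variants have strains $\pm e_m$, where $e_m^2=(1+\sqrt{1-4\tau})/2$. The spinodal strain $e_s$ is the first positive zero of $\sigma'$. For $J=0$ there is the overdamped kink [11]

$$\phi(z)=\frac{e_m}{\sqrt{1+\exp(2e_m^2z/\sqrt3)}},\qquad \phi''+v_0\phi'=\sigma(\phi),\qquad v_0=\frac{4e_m^2-3}{\sqrt3}. \tag{2}$$

We consider growth into $x>0$ in two geometries.

- *Free:* $J(0,t)=0$. This holds at a free surface, where also $e_x=0$. It holds by symmetry at the centre of a twinned nucleus, for which $e$ is odd.
- *Clamped:* $w(0,t)=0$. This holds at the centre of an untwinned plate, for which $e$ is even.

## 3. The Two-Kink Growth Front:

On scales $x\sim t\to\infty$, Eq. (1) reduces away from interfaces to $e_t=w_x$, $\Lambda w_t=\sigma(e)_x$. By a *two-kink front* we mean a self-similar weak solution of this system that satisfies the condition at $x=0$ and has one jump, at $x=vt$ with $v>0$. We require the following.

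- Behind the jump the strain is a constant $b>e_s$ with $\sigma'(b)\ge0$.
- Ahead of the jump the solution is continuous, has $|e|\le e_s$, and vanishes for large $x/t$.
- The jump is resolved by a monotone travelling wave of the full Eq. (1).

**Theorem 1.** *In each geometry there is a number $\Lambda_c(\tau)\in(0,\infty]$ such that a two-kink front exists if and only if $\Lambda\le\Lambda_c(\tau)$. The front is unique, and its precursor stays strictly inside the spinodal. Moreover, $\Lambda_c$ is finite exactly when $\tau<\tau_*$, and is then given by Eq. (9). In the free geometry $\tau_*=4/25$. In the clamped geometry $\tau_*=11/80+s^2$, where $s>0$ solves*

$$5s=\int_0^1\sqrt{s^2+\tfrac1{80}(1-x^2)(11-x^2)}\,dx, \tag{3}$$

*so that $0.1405<\tau_*<0.1413$.*

### 3.1 The Precursor and the Sonic Point:

Let $-a$ be the strain just ahead of the jump, and put $\Delta=a+b$ and $s=\sqrt\Lambda\,v$. A continuous self-similar solution can vary only where $\sigma'(e)=\Lambda x^2/t^2$. Since $\sigma'$ decreases with $|e|$ on $[-e_s,e_s]$, the precursor is a fan from $0$ to $-a$ followed by a plateau. The velocity on the plateau is $h(a)/\sqrt\Lambda$, where $h(a)=\int_0^a\sqrt{\sigma'}\,de$.

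The jump conditions and the condition at $x=0$ give

$$\sigma(a)+\sigma(b)=s^2\Delta,\qquad
\begin{cases}b=e_m&\text{(free)},\\ s\Delta=h(a)&\text{(clamped)}.\end{cases} \tag{4}$$

Both cases force $a>0$. The fan fits ahead of the jump exactly when $s^2\le\sigma'(a)$.

Equations (4) determine $b$ and $s$ as functions of $a\in(0,e_s]$, *independently of $\Lambda$*. This is immediate in the free case. In the clamped case we must solve $\sigma(a)+\sigma(b)-h^2/\Delta=0$, whose left side increases with $b$ on the martensite branch. It is negative at $b=\sqrt{3/5}$, because $\sigma(\sqrt{3/5})<-0.04$ and $\sigma(e_s)<0.033$. It is positive at $b=e_m$, because $h^2\le a\sigma(a)$ by the Cauchy–Schwarz inequality. In both geometries, therefore, $b>\sqrt{3/5}$ and $\sigma'(b)>\tau$.

Differentiating (4) with respect to $a$ gives

$$\begin{aligned}
&\text{free:}&& b'=0,&&\Delta\,(s^2)'=\sigma'(a)-s^2,\\
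&\text{clamped:}&& b'=-\frac{(\sqrt{\sigma'(a)}-s)^2}{\sigma'(b)+s^2},&&\Delta\,s'=\sqrt{\sigma'(a)}-s-sb'.
\end{aligned} \tag{5}$$

The function $\sigma'(a)-s^2$ is positive at $a=0$ and negative at $e_s$. At any zero, (5) gives $s'=0$, so its derivative there is $\sigma''(a)<0$. It thus has exactly one zero, the *sonic point* $a_*<e_s$. The admissible range is $0<a\le a_*$, and on it $s$ strictly increases while $b$ does not increase.

### 3.2 The Interface and Its Speed:

Let $R(e)=-\sigma(a)+s^2(e+a)$ be the chord of $\sigma$ from $-a$ to $b$, and put $F=\sigma-R$. A travelling wave of (1) has $J=R(e)$. Its profile therefore solves

$$e''+c\,e'=F(e),\qquad e(-\infty)=b,\quad e(+\infty)=-a, \tag{6}$$

with $c=v$. We first treat $c$ as an unknown.

The function $F$ is strictly convex on $[-a,0]$, with $F(-a)=0$ and $F'(-a)\ge0$. Hence $F$ and $F'$ are positive on $(-a,0]$. On $(0,\infty)$, $F'$ first decreases and then increases, and $F'(b)>0$. So $F$ is positive on an interval $(-a,m)$ and negative on $(m,b)$.

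For a $C^1$ function with this sign pattern, (6) has a monotone solution for exactly one value $c=c(a)$, and that solution is unique up to translation [12]. Its slope $\psi(e)=-e'$ satisfies $(\psi^2/2)'=c\psi+F$. Integrating,

$$c\int_{-a}^b\psi\,de=\mathcal G,\qquad
\mathcal G:=-\int_{-a}^bF\,de=\frac{\Delta^3(b-a)}{12}\,(4a^2-2ab+4b^2-3). \tag{7}$$

Thus $c$ has the sign of the driving force $\mathcal G$.

The key fact is that the whole chord moves down as $a$ increases. Indeed, $\partial_aR$ is affine in $e$, and for $a<a_*$

$$\partial_aR(-a)=s^2-\sigma'(a)<0,\qquad \partial_aR(b)=(\sigma'(b)-s^2)\,b'\le0. \tag{8}$$

In particular, $\mathcal G$ strictly decreases with $a$.

The speed also strictly decreases while it is nonnegative. To see this, let $a_1<a_2$ and $c_2\ge0$, and suppose that $c_1\le c_2$. The difference $\psi_2^2-\psi_1^2$ is positive at $-a_1$. Since $F_2>F_1$, it increases as long as it is positive. It is then positive at $b_2$, where $\psi_2=0$, which is impossible.

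Where $\mathcal G\ge0$, both $c$ and $\psi$ depend continuously on $(a,\tau)$. We have $0\le c\le c(0)=v_0$, and $\psi^2$ is bounded in $C^1$. Any subsequential limit solves the same first-order equation and vanishes at both ends. An interior zero would be a minimum of $\psi^2$, and so would lie at $m$. But $\psi(m)^2\ge2\int_{-a}^mF>0$. The limit is therefore the unique wave.

The remaining condition $c=v$ reads $\Lambda=s(a)^2/c(a)^2$, with $c(a)>0$. The right side is continuous and strictly increasing, and starts from zero. If $\mathcal G(a_*)\le0$, it takes every positive value once. If $\mathcal G(a_*)>0$, it takes once every value up to

$$\Lambda_c(\tau)=\frac{\sigma'(a_*)}{c(a_*)^2}. \tag{9}$$

### 3.3 The Threshold Temperatures:

It remains to find the sign of $\mathcal G_*(\tau)=\mathcal G(a_*)$. By (5) and (8), $d\mathcal G/da=0$ at $a_*$. Formula (7) does not contain $\tau$ explicitly, so

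$$\frac{d\mathcal G_*}{d\tau}=\tfrac12\Delta\,(\sigma'(b)-s^2)\,\partial_\tau b\big|_a. \tag{10}$$

In the free case $\partial_\tau b=-e_m/\sigma'(e_m)<0$. In the clamped case (4) gives

$$(\sigma'(b)+s^2)\,\partial_\tau b=s\int_0^a\frac{de}{\sqrt{\sigma'}}-\Delta\le a-\Delta<0.$$

So $\mathcal G_*$ strictly decreases, and it suffices to exhibit one zero.

The sonic condition $\sigma(a)+\sigma(b)=\sigma'(a)\Delta$ and the condition $\mathcal G=0$ are

$$b^3-2ab^2+3a^2b-4a^3=b-2a,\qquad 4a^2-2ab+4b^2=3.$$

Together they imply $(b-4a)(b^2-a^2)=0$. Their solution with $b>a>0$ is

$$a=1/\sqrt{20},\qquad b=4a,\qquad\text{with}\quad \tau=\tfrac{11}{80}+s^2.$$

In the free case $e_m^2=4/5$, which gives $\tau_*=4/25$ and $s=3/20$.

In the clamped case $s\Delta=h(a)$ is Eq. (3). It has one positive root, since its right side is positive and has slope less than one. The Cauchy–Schwarz inequality gives $25s^2\le s^2+9/100$. The bound $11-x^2\ge10$ gives $25s^2\ge\pi^2/128$. These are the stated bounds on $\tau_*$, and Theorem 1 is proved. ∎

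### 3.4 Limiting Forms of the Phase Boundary:

As $\tau\to0$, we have $b\to1$ and $s^2\le\sigma(e_s)/b=O(\tau^{3/2})$. Hence $a_*\sim e_s\sim\sqrt{\tau/3}$.

Also $c(a_*)\to1/\sqrt3$. Otherwise some limit would have $c<1/\sqrt3$ and $\psi\le ce$. Near $e=0$ it would lie below $e(1-e^2)/\sqrt3$, the slope of (2), and the comparison used above would give a contradiction at $e=1$.

Since $\sigma(e_s)\sim2(\tau/3)^{3/2}$ and $h(e_s)\sim\pi\tau/(4\sqrt3)$, we obtain

$$\Lambda_c\sim\frac2{\sqrt3}\,\tau^{3/2}\quad\text{(free)},\qquad
\Lambda_c\sim\frac{\pi^2}{16}\,\tau^2\quad\text{(clamped)}. \tag{11}$$

At the other end, (7) and (10) show that $\Lambda_c$ diverges as $(\tau_*-\tau)^{-2}$.

The trial profile of [3] has $u(0,t)=0$, and its boundary behaves as $2\tau^2/3$ for small $\tau$. It is thus an approximation to the clamped curve. For surface nucleation, both its exponent and its threshold must be replaced. At $\tau=0.15$, for example, it allows a two-kink front at every density, whereas a surface nucleus has none once $\Lambda$ is large.

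## 4. The Onset of Dynamical Twinning:

We now study Eq. (1) on $x>0$, with $J=e_x=0$ at the surface. Nothing is assumed about the form of the solution for $t>0$. Guided by (11), we let

$$\epsilon=\Lambda^{1/3}\to0,\qquad \tau/\epsilon^2\to\kappa\ge0,\qquad L=\ln^2\epsilon.$$

The initial state is a surface layer of martensite of thickness $X_0\in[4L,1/\epsilon]$. Its strain is smooth, equals $e_m$ for $x\le X_0-L/2$, vanishes for $x\ge X_0+L/2$, and obeys

$$\big|\partial_x^k[e(x,0)-\phi(x-X_0)]\big|\le\delta_0\exp(-|x-X_0|/2),\qquad 0\le k\le3.$$

The bar is initially free of stress, $J(x,0)=0$, and at rest far from the surface. This fixes $w(x,0)$.

The mechanism is simple. The layer has mass $\Lambda v_0t$ and recoils with velocity close to $-v_0$. Its momentum grows linearly, so the parent phase must carry the constant stress $-\Lambda v_0^2\simeq-\Lambda/3$.

Put $y=\epsilon^{5/2}x$, $\theta=\epsilon^2t$ and $g(A)=\kappa A-A^3$. In Pego's variables [13], the response of the parent phase to this load is

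$$\mathcal P_\theta-\mathcal P_{yy}=g(\mathcal A),\qquad
\mathcal A=\mathcal P-\int_0^\theta g(\mathcal A)\,d\theta',\qquad
\mathcal P(0,\theta)=\frac\theta3,\quad \mathcal P(y,0)=0. \tag{12}$$

Picard iteration gives a unique continuous solution vanishing as $y\to\infty$, up to a maximal time $\theta_b$. If $\theta_b$ is finite, then $\mathcal A$ is unbounded.

**Theorem 2.** *There are absolute constants $\delta_0,\mu>0$ with the following property. Fix $\Theta<\theta_b$. For small $\epsilon$ the solution of (1) exists for $t\le\Theta/\epsilon^2$. There is a front position $X(t)=t/\sqrt3+O(1/\epsilon)$ such that, uniformly,*

$$\begin{aligned}
e&=\phi(x-X)+O\big(\epsilon+\delta_0\exp(-\mu t)\big),&&x\ge0,\\
e&=-\epsilon\,[\mathcal A(y,\theta)+o(1)],&&x\ge X+L.
\end{aligned} \tag{13}$$

The proof is in Appendix A.

On the scale $y$ the front sits at the origin. The strain next to it is therefore governed by $A_0=\mathcal A(0,\cdot)$, which by (12) solves

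$$A_0'=\tfrac13-\kappa A_0+A_0^3,\qquad A_0(0)=0. \tag{14}$$

This equation has a positive equilibrium exactly when $\kappa\ge\kappa_c=(3/4)^{1/3}$. Now $\kappa=\kappa_c$ means $\Lambda=2\tau^{3/2}/\sqrt3$. The time-dependent problem thus reproduces the free boundary (11) by an independent route.

**Theorem 3.** *If $\kappa<\kappa_c$, then*

$$\theta_b\le\theta_*(\kappa):=\int_0^\infty\frac{dA}{\frac13-\kappa A+A^3}<\infty.$$

*If $\kappa=0$, then $0\le\mathcal A(y,\theta)\le A_0(\theta)$ and $\theta_b=\theta_*=2\pi\,3^{-5/6}$.*

The first statement follows at once from (14). The second is proved in Appendix B.

To interpret these results, note that the spinodal, the top of the energy barrier and the amplitude of the critical nucleus lie asymptotically at $\sqrt{\kappa/3}\,\epsilon$, $\sqrt\kappa\,\epsilon$ and $\sqrt{2\kappa}\,\epsilon$. Let $\kappa<\kappa_c$ and let $M$ be arbitrarily large. By Theorems 2 and 3, for small $\Lambda$ the strain ahead of the front exceeds $M\epsilon$ in magnitude before the time $\theta_*/\epsilon^2$. The parent phase is therefore driven over the barrier while the original interface is still intact.

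For $\kappa=0$ the runaway strain is negative, which is the sign of the opposite variant, and it is largest next to the front. The layer thickness at which it reaches $-M\epsilon$, as $\Lambda\to0$ and then $M\to\infty$, is

$$\ell_1\sim\frac{2\pi}{3^{4/3}}\,\Lambda^{-2/3}\simeq1.45\,\Lambda^{-2/3}. \tag{15}$$

Solutions of (12) depend continuously on $\kappa$. So for all sufficiently small $\kappa>0$ as well, the strain next to the front passes the amplitude of the critical nucleus of the opposite variant.

## 5. Summary and Discussion:

We have replaced the approximate phase diagram of [3] by an exact one, valid for all $\Lambda>0$ and $0<\tau<3/16$. The two-kink front ceases to exist when it catches up with the rear of its own precursor. Where this happens depends on whether the martensite is free to recoil. For surface growth at small $\Lambda$, we have also derived from the equation of motion the runaway that starts the second domain.

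Several questions remain open. Theorem 1 classifies the self-similar fronts, but does not show that they attract all nuclei. For $\kappa>0$ we have not excluded an earlier blow-up of (12) away from the front. Theorem 2 follows the new domain to any fixed multiple of $\Lambda^{1/3}$, but not to $-e_m$, and it does not construct the periodic twinning front. We have made no numerical tests, and have not compared our long-time speeds with the finite-time simulations of [3].

## Appendix A. Proof of Theorem 2:

Write $v=v_0$ and $\delta(t)=\epsilon+\delta_0\exp(-\mu t)$, and let $\|\cdot\|$ be the norm of $L^2(0,\infty)$. Constants $C$ may depend on $\kappa$ and $\Theta$. Note that $\int_0^{\Theta/\epsilon^2}\delta^2dt\le C$. A term is *negligible* if it is smaller than every power of $\epsilon$, as is $\exp(-L/4)$.

The problem is semilinear and parabolic, and the data are smooth and constant near the surface. The solution is therefore smooth and continues as long as $e$ is bounded.

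Define a background strain $r$ by

$$r_t-r_{xx}+\sigma(r)=J,\qquad r_x(0,t)=0,\quad r(x,0)=0. \tag{A1}$$

Let $M=1+\sup_{\theta\le\Theta}|\mathcal A|$. We work on the largest interval $[0,t_1]\subset[0,\Theta/\epsilon^2]$ on which $|r|\le M\epsilon$. The last step shows that this is the whole interval.

### A.1 The Interface Persists:

The difference $q=e-r$ obeys

$$q_t-q_{xx}+\sigma(q)=\sigma(q)+\sigma(r)-\sigma(q+r)=O(|r||q|).$$

We use Sattinger's weighted norms [14],

$$\|Z\|_*=\sup_z\big(1+\exp(z/\sqrt{12})\big)|Z(z)|,\qquad \|Z\|_{*1}=\|Z\|_*+\|Z'\|_*.$$

Let $\mathcal L=\partial_z^2+v\partial_z-\sigma'(\phi)$. At $\tau=0$, the limits $z\to\pm\infty$ place its essential spectrum in $\mathrm{Re}\,\lambda\le-1/12$. Multiplication by $\exp(vz/2)$ turns the remaining eigenvalue problem into a self-adjoint one. Since $\phi'$ has no zeros, $0$ is its top eigenvalue and is simple.

Let $\Pi$ be the spectral projection onto $\phi'$. The standard estimate for sectorial operators [14] gives, for some $\mu>0$ and uniformly for small $\tau$,

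$$\|\exp(t\mathcal L)(1-\Pi)Z\|_{*1}\le Ct^{-1/2}\exp(-2\mu t)\,\|Z\|_*.$$

Extend $q$ to $x<0$ as $e_m+\chi(x/L)[q(|x|,t)-e_m]$, where $\chi$ is smooth, equals $1$ on $[-\frac12,0]$ and vanishes below $-1$. Write $q=\phi(z)+Z(z,t)$ with $z=x-X(t)$, fixing $X$ by $\Pi Z=0$. With $\gamma=\dot X-v$,

$$Z_t=\mathcal LZ+\gamma(\phi'+Z_z)+H,\qquad
\|H\|_*\le C_0\big[M\epsilon+(L^{-1}+\|Z\|_{*1})\|Z\|_{*1}\big].$$

This holds with an absolute constant $C_0$ while $Z$ is small and $X\ge3L$. Projection gives $|\gamma|\le C\|H\|_*$. For small $\delta_0$, Duhamel's formula and continuity in $t$ then give $\|Z\|_{*1}+|\gamma|\le C\delta$ and $\frac12\le\dot X\le1$. In particular $X\ge3L$ persists.

Now replace $X-vt$ by a smooth average over the preceding unit of time, extending it as a constant to $t<0$. Keeping the notation $X,z,\gamma$, we have

$$|e-\phi(z)|+|\gamma|+|\ddot X|\le C\delta,\qquad e-r\ \text{is negligible for }z\ge L. \tag{A2}$$

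This is the first line of (13). It also gives $|e|\le C\epsilon$ and $|\sigma(e)|\le C\epsilon^2|e|$ for $z\ge L$.

### A.2 A First Energy Estimate:

Let $\Phi(x,t)$ be $\phi(z)$, modified negligibly so that it equals $e_m$ for $z\le-L$ and $0$ for $z\ge L$. Put

$$E=e-\Phi,\qquad W=w+v\Phi,\qquad N=\sigma(e)-\Phi_{xx}-v\Phi_x.$$

Then

$$W_x=E_t-\gamma\Phi_x,\qquad J=W_x-E_{xx}+N. \tag{A3}$$

Up to a negligible term, $N=\sigma(e)-\sigma(\Phi)$. Hence $|N|\le C\delta$ and $\|N_t\|\le C(\|W_x\|+\delta)$. For $|z|\ge L$ we have $W_x=e_t$ and $N=\sigma(e)$.

The kinetic energy $K=\frac12\Lambda\|W\|^2$ satisfies $K(0)\le C\epsilon^2$ and

$$\dot K+\int JW_x\,dx=-\Lambda v\dot X\int W\Phi_x\,dx\le C\Lambda\sup_{|z|\le L}|W|. \tag{A4}$$

Let $K^*(t)=\sup_{[0,t]}K$ and $D_0(t)=\int_0^t\|W_x\|^2$. Since $\|W\|_\infty^2\le2\|W\|\|W_x\|$, the time integral of the right side is at most $C\epsilon^{3/4}(K^*D_0)^{1/4}$. On the left we insert (A3) and use

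$$\begin{aligned}
-\int E_{xx}W_x&=\frac{d}{dt}\tfrac12\|E_x\|^2+O(\delta^2),\\
\int_{z<-L}NW_x&=\frac d{dt}\int_{z<-L}[f(e)-f(e_m)]+O(\delta^2),\\
\int_{z>-L}N^2&\le CL\delta^2+C\epsilon^4tD_0(t).
\end{aligned}$$

The last line holds because a point with $z>L$ has always had $z>L$, so that $e=\int_0^tW_x\,dt'$ there. Since $f\ge f(e_m)$ and $t\le\Theta/\epsilon^2$, the inequalities of Young and Gronwall yield

$$K^*+\|E_x\|^2+D_0\le CL. \tag{A5}$$

### A.3 The Stress Is Nearly Affine:

Let $Q=J-\Lambda v^2(\Phi-e_m)$ and $V=Q_x/\Lambda$. Then $Q(0,t)=0$, and (1) and (A3) give

$$V_x=E_{tt}+S_1,\qquad Q_t=V_x-E_{xxt}+S_2.$$

Here $S_1=\Phi_{tt}-v^2\Phi_{xx}$ is supported in $|z|\le L$ and is $O(\delta)$ in $H^2$, while $\|S_2\|\le C(\|W_x\|+\delta)$. Multiplying the second equation by $V_x$ and integrating,

$$\frac12\frac d{dt}\big(\Lambda\|V\|^2+\|E_{xt}\|^2\big)+\|V_x\|^2=\int\big(E_t\,\partial_x^2S_1-S_2V_x\big)dx.$$

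The bracket on the left is initially bounded, because $J(x,0)=0$. By (A5),

$$\|Q_x\|^2\le C\Lambda L,\qquad \int_0^t\|Q_{xx}\|^2\le C\epsilon^6L. \tag{A6}$$

In particular $|J|\le C(1+\sqrt x)$.

### A.4 An Improved Bound on the Kinetic Energy:

Define the weights $\zeta_\pm=\min\{1,\exp[(\pm z-2L)/4]\}$ and $\rho=\exp(-|z+2L|/4)$, and put

$$D(t)=\int_0^t\!\!\int\zeta_+e_t^2,\qquad \Omega(t)^2=\int_0^t\sup_{|z|\le3L}J^2.$$

We split $\int JW_x$ in (A4) using $\zeta_+$, $\zeta_-$ and $1-\zeta_+-\zeta_-$. By (A5) and (A6), regions in which a weight is below $\exp(-L/4)$ contribute negligibly, and we omit them.

*The middle part.* Its time integral is at most $C\Omega\sqrt{LD_0}\le CL\Omega$.

*The part ahead.* Integrate by parts and use $0\le\zeta_+'\le\zeta_+/4$ and $\dot X\ge\frac12$. This gives

$$\int\zeta_+Je_t\ge\frac d{dt}\frac12\int\zeta_+e_x^2+\frac12\int\zeta_+e_t^2-\int\zeta_+\sigma(e)^2.$$

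Since $\zeta_+$ decreases in time at fixed $x$, the last integral is at most $C\epsilon^4tD(t)$, as in A.2.

*The part behind.* Let $\beta=e-e_m$. In the same way,

$$\int\zeta_-Je_t\ge\frac d{dt}\int\zeta_-\big[\tfrac12e_x^2+f(e)-f(e_m)\big]-C\int\rho(\beta^2+\beta_x^2).$$

To bound the last term, multiply $J=\beta_t-\beta_{xx}+\sigma(e)$ by $\rho\beta$. We have $|\rho'|\le\rho/4$, and $\beta\sigma(e)\ge\beta^2$ for $z\le-L$ because $\sigma'(e_m)\to2$. Hence $\int_0^t\!\int\rho(\beta^2+\beta_x^2)\le C\Omega^2$.

The three weighted energies just used are nonnegative and initially negligible. For the right side of (A4) we use

$$\sup_{|z|\le L}|W|\le(2\|W\|)^{1/2}\Big(\int_{z>2L}e_t^2\Big)^{1/4}+\sqrt{3L}\,\|W_x\|.$$

Its contribution is at most $C\epsilon^{3/4}(K^*D)^{1/4}+C\epsilon^2L$. Collecting terms,

$$K^*+D\le C\Big(L\Omega+\Omega^2+\epsilon^{3/2}+\epsilon^2\int_0^tD\Big). \tag{A7}$$

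We estimate $\Omega$ by extrapolating the stress from the parent phase. Choose a smooth $k$ supported in $[1,2]$ with $\int k=1$ and $\int xk=0$. Put $k_\ell(x)=k(x/\ell)/\ell$ with $\ell=\epsilon^{-6/5}$. Taylor's formula gives

$$Q(x)=\int k_\ell(x')\,Q(x+x')\,dx'+O(\ell^{3/2}\|Q_{xx}\|).$$

For $|z|\le3L$, the points $x+x'$ lie where $\zeta_+=1$ and $Q=e_t-e_{xx}+O(\epsilon^3)$. After two integrations by parts, $e_{xx}$ contributes $O(\epsilon\ell^{-2})$. Thus (A6) gives

$$\Omega\le C\big(\ell^{-1/2}D^{1/2}+\ell^{3/2}\epsilon^3L^{1/2}+\epsilon^2\big)\le C\big(\epsilon^{3/5}D^{1/2}+\epsilon^{6/5}L^{1/2}\big).$$

Inserting this in (A7) and applying Gronwall's inequality, we obtain

$$K^*\le CL^2\epsilon^{6/5}=o(\epsilon). \tag{A8}$$

### A.5 Passage to the Limit:

Let $\xi=\epsilon^2x$ and

$$p=\int_0^tJ\,dt'=\Lambda\int_0^x[w(x',t)-w(x',0)]\,dx'.$$

We have $w=W-v\Phi$ and $|\Lambda\int_0^xW|\le\sqrt{2\Lambda xK}$. Therefore (A8) gives

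$$-p/\epsilon=\min(\xi/\sqrt3,\ \theta/3)+o(1)\qquad\text{for }\xi\le\Theta+1. \tag{A9}$$

It also gives $\|p_x\|\le C\epsilon^2$.

Let $G(t)$ be the Neumann heat semigroup, for which $\|G'(t)p\|_\infty\le Ct^{-3/4}\|p_x\|$. In Duhamel's formula for (A1), integrate the term $J=p_t$ by parts in time. The result is

$$r=p-\int_0^tG(t-t')\,\sigma(r)\,dt'+O(\epsilon^{3/2}). \tag{A10}$$

Define comparison functions by

$$\mathcal P^*=\mathcal P(y,\theta)-\theta/3+\min(\xi/\sqrt3,\theta/3),\qquad
\mathcal A^*=\mathcal P^*-\int_0^\theta g(\mathcal A^*)\,d\theta'.$$

For $\xi\ge\theta/\sqrt3$ they equal $\mathcal P$ and $\mathcal A$. For smaller $\xi$ we have $y=o(1)$, so $\mathcal A^*$ is within $o(1)$ of the solution of (14) with the load $\frac13$ switched off at $\theta=\sqrt3\,\xi$. That solution lies between $0$ and $A_0$. Hence $|\mathcal A^*|\le M-1+o(1)$.

Put $m_1(\theta)=\sup_x|r/\epsilon+\mathcal A^*|$ and $m_2(\theta)=\sup_x|p/\epsilon+\mathcal P^*|$. The functions $\mathcal A^*$ are equicontinuous in $\xi$, and $G$ averages over distances $O(\epsilon)$ in $\xi$. So (A10) gives

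$$m_1\le m_2+C\int_0^\theta m_1+o(1).$$

By (A9), the region $\xi\le\Theta+1$ contributes $o(1)$ to $m_2$. Beyond it we use a change of variables of Slemrod's type [4]. Let $d\sim1/\Lambda$ be the larger root of $\Lambda d^2-d+1=0$. Since $p_t=J$, and $p_{xx}=\Lambda e_t$ in that region,

$$(\partial_t-d\,\partial_x^2)(p-e/d)=\sigma(e).$$

Compare this with (12), using $\mathcal P(y/\sqrt{\Lambda d},\theta)=\mathcal P(y,\theta)+o(1)$. The maximum principle and (A2) give $m_2\le C\int_0^\theta m_1+o(1)$.

Gronwall's inequality now yields $m_1=o(1)$. Thus $|r|\le(M-\frac12)\epsilon$ for small $\epsilon$, which forces $t_1=\Theta/\epsilon^2$. Finally, $\epsilon^2X=\theta/\sqrt3+o(1)$, so (A2) gives the second line of (13). ∎

## Appendix B. Blow-up at the Front for $\kappa=0$:

Measure $\mathcal A$ and $\mathcal P$ in units of $3^{-1/3}$, $\theta$ in units of $3^{2/3}$, and $y$ in units of $3^{1/3}$. Then (12) becomes

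$$\mathcal P_\theta-\mathcal P_{yy}=-\mathcal A^3,\qquad
\mathcal A=\mathcal P+\int_0^\theta\mathcal A^3d\theta',\qquad \mathcal P(0,\theta)=\theta.$$

The boundary value $B$ of $\mathcal A$ solves $B'=1+B^3$ with $B(0)=0$. It blows up at $T=2\pi/\sqrt{27}$.

The heat equation with the same data has the solution $\theta\lambda(\eta)$, where $\eta=y/\sqrt\theta$ and $\lambda=4\,\mathrm i^2\mathrm{erfc}(\eta/2)$. As a repeated tail integral of a Gaussian, $\lambda$ is decreasing and log-concave. Since $\lambda(0)=1$ and $\lambda'(0)=-2/\sqrt\pi$, it follows that $\lambda'^2\ge4\lambda^2/\pi$.

We claim that Picard iteration preserves the bounds $0\le\mathcal P\le\theta\lambda$ for $\theta<T$. Suppose they hold for one iterate. At fixed $y$, $\lambda$ increases with time. Comparison with a constant load $\lambda$ therefore gives

$$0\le\mathcal A\le\lambda^{1/3}B(\lambda^{2/3}\theta)\le B(\theta). \tag{B1}$$

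The next iterate is at most $\theta\lambda$, because its source is nonpositive. For the lower bound, define

$$U(\lambda)=\frac\pi4\int_0^\lambda\frac{\lambda-\nu}{\nu}\,B^3(\nu^{2/3}T)\,d\nu.$$

This function is nonnegative and convex, with $U(0)=0$. Hence

$$(\partial_\theta-\partial_y^2)\,[\theta U(\lambda)]=U-\lambda U'-\lambda'^2U''\le-\lambda B^3(\lambda^{2/3}T)\le-\mathcal A^3.$$

By the maximum principle, the next iterate is at least $\theta U\ge0$, provided that $U(1)\le1$.

To check this, substitute $\nu=x^{3/2}$ and use $1-x^{3/2}\le\frac32(1-x)$:

$$U(1)\le\frac{9\pi}{16}\int_0^1\Big[(1-x)+\frac{(1-x)^2}{x}\Big]B^3(xT)\,dx.$$

We have $B^3=B'-1$ and $\int_0^TB\,d\theta=\int_0^\infty B\,dB/(1+B^3)=T$. So the first term of the integral equals $1/T-\frac12<0.328$.

For the second term, the equation for $B$ gives $B^2(\theta)\le1/[2(T-\theta)]$. We use this directly for $x\ge\frac12$. For $x\le\frac12$, convexity gives $B(xT)\le2xB(T/2)\le2x/\sqrt T$. The second term is then at most $(\frac16+\frac2{15})T^{-3/2}<0.226$. Thus $U(1)<0.98$, which proves the claim.

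On each interval $[0,T']$ with $T'<T$, the iteration is a Lipschitz Volterra map, so it converges. The solution therefore exists up to $T$ and satisfies (B1). In the original units, $\theta_b=3^{2/3}T=2\pi\,3^{-5/6}$. ∎
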